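\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\bLa}{\mathbf{\Lambda}}
\newcommand{\hs}{\widehat{\sigma}^2}
\newcommand{\tod}{\overset{\mathcal{D}}{\longrightarrow}}
\newcommand{\topr}{\overset{\mathcal{P}}{\longrightarrow}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf\large An elementary proof of the central limit theorem for the noise variance estimator in high-dimensional probabilistic principal component analysis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Passemier, Li and Yao proved that, in probabilistic principal component analysis with dimension proportional to sample size, the maximum likelihood estimator of the noise variance is asymptotically normal with an explicit negative bias. We give a short proof of their theorem from first principles. The fluctuation of the estimator is that of a single chi-square variable. The bias is found by rotating the noise matrix until it is close to a deterministic matrix with two nonzero diagonals, and then completing a square. No limit theorem of random matrix theory is assumed: the argument uses neither the Mar{\v c}enko--Pastur law, nor the convergence of extreme eigenvalues, nor resolvents. It also covers spikes below the detection threshold and spikes that diverge at any rate.
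\end{abstract}

\section{Introduction}

Probabilistic principal component analysis (PPCA) describes multivariate data as a low-dimensional signal observed in isotropic noise \citep{TB}. The $p$-dimensional observations are
\begin{equation}\label{model}
\bx_i=\bLa\mathbf{f}_i+\mathbf{e}_i+\boldsymbol{\mu},\qquad i=1,\ldots,n,
\end{equation}
where $\bLa$ is a $p\times m$ matrix and the vectors $\mathbf{f}_i\sim\mathcal{N}(0,\bI_m)$ and $\mathbf{e}_i\sim\mathcal{N}(0,\sigma^2\bI_p)$ are all independent. Their covariance matrix is $\bSi=\bLa\bLa'+\sigma^2\bI_p$. Write $\lambda_{n,1}\ge\cdots\ge\lambda_{n,p}$ for the eigenvalues of
\[
\bS_n=\frac1{n-1}\sum_{i=1}^n(\bx_i-\bar\bx)(\bx_i-\bar\bx)'.
\]
The likelihood method leads to the estimator
\begin{equation}\label{mle}
\hs=\frac1{p-m}\sum_{k=m+1}^p\lambda_{n,k}
\end{equation}
of the noise variance. When $p$ is comparable to $n$, its bias is of the same order as its standard deviation. \citet{PLY} identified this bias in a central limit theorem (CLT), restated as Theorem~\ref{T1} below, and used it to correct the estimator. \citet{Jiang} extended their approach to more general spiked models.

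The original proof writes $(p-m)\hs$ as the trace of $\bS_n$ minus its $m$ largest eigenvalues. The trace is treated by the CLT for linear spectral statistics \citep{BS04,ZBY}. The largest eigenvalues are treated by the theorem of \citet{BaikS}, which rests on the exact separation of sample eigenvalues \citep{BS99}. The first tool is easy to avoid, because the trace is a weighted sum of chi-square variables. The real difficulty is to locate the largest eigenvalues, whose phase transition goes back to \citet{BBP}.

Shorter ways to locate them are known for Gaussian data. \citet{Paul} and \citet{BGN} reduce the problem to an equation involving the resolvent of the noise matrix. To solve it one needs the Mar{\v c}enko--Pastur law, the convergence of the largest noise eigenvalue, concentration of quadratic forms in the resolvent, and the value of a Stieltjes transform. \citet{Peng} works with the min-max principle instead. That proof uses Gaussian comparison, concentration of measure and nets for the upper bound, and approximate eigenvectors built from the resolvent for the lower bound.

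The aim of this paper is to prove the CLT with none of these tools. Apart from the classical limit theorems for i.i.d.\ variables, we use only the rotation invariance of the Gaussian law and the min-max principle. A rotation brings the noise matrix within $o_P(1)$, in operator norm, of a deterministic matrix with two nonzero diagonals. For that matrix a single identity, \eqref{square} below, gives the upper bound, the lower bound and the threshold together. It does so for any number of spikes, equal or not.

The ingredients have a history. The rotation is the band reduction of \citet[Section~2]{BV2}, which is the work closest to ours. They use it to study fluctuations near the threshold through a random Schr\"odinger operator, whereas we discard all the randomness in the band. It generalizes the reductions of \citet{Trotter}, \citet{Silv} and \citet{DE}, and the first two of these already compare the reduced matrix with a deterministic one in the absence of spikes. \citet{ADT} estimate outlying eigenvalues from nearly constant Jacobi matrices, with guarantees that rely on local laws. Identity \eqref{square} is an instance of the classical ground state representation of a Jacobi matrix; see \citet{FSW}. Our contribution is to combine these ideas into a complete and elementary proof.

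The paper proceeds as follows. Section~2 states the CLT and its consequence for the bias-corrected estimator. Section~3 applies the method to spikes of arbitrary size. All proofs are in Section~4, and Section~5 contains closing remarks.

\section{Main results}

Let $m\ge1$ be fixed, and let $\alpha_1\ge\cdots\ge\alpha_m$ be the $m$ largest eigenvalues of $\bLa\bLa'$, repeated according to multiplicity. With $\alpha_k^*=1+\alpha_k/\sigma^2$,
\[
\mathrm{spec}(\bSi)=\sigma^2(\alpha_1^*,\ldots,\alpha_m^*,1,\ldots,1).
\]
Throughout, $n\to\infty$ and $c_n=p/(n-1)\to c\in(0,\infty)$. As in \citet{PLY}, we assume in this section that the $\alpha_k$ are fixed and that
\begin{equation}\label{threshold}
\alpha_m>\sigma^2\sqrt c.
\end{equation}

\begin{theorem}[\citealp{PLY}]\label{T1}
In the model \eqref{model}, under the assumptions above,
\[
\frac{p-m}{\sigma^2\sqrt{2c}}\,(\hs-\sigma^2)+b(\sigma^2)\tod\mathcal{N}(0,1),
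\qquad
b(\sigma^2)=\sqrt{\frac c2}\left(m+\sigma^2\sum_{k=1}^m\frac1{\alpha_k}\right).
\]
\end{theorem}

The proof separates the two terms. The Gaussian limit comes from the sum of squares of the data in the $p-m$ directions that carry no signal. The bias is the part of that sum which the first $m$ sample components absorb, and the $k$th of them absorbs $c\sigma^2(1+\sigma^2/\alpha_k)$ after division by $n-1$.

The bias-corrected estimator of \citet{PLY} is
\[
\hs_*=\hs+\frac{b(\hs)}{p-m}\,\hs\sqrt{2c_n}.
\]

\begin{theorem}[\citealp{PLY}]\label{T2}
Under the assumptions of Theorem~\ref{T1},
\[
\frac{p-m}{\sigma^2\sqrt{2c_n}}\,(\hs_*-\sigma^2)\tod\mathcal{N}(0,1).
\]
This remains true if $c$ and the $\alpha_k$ are replaced in $b(\cdot)$ by consistent estimates.
\end{theorem}

\section{Application to weak and diverging spikes}

The estimates in our proof are uniform in the spikes, so their sizes need not be restricted. Put
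\[
\phi(x)=x+\frac{cx}{x-1},\qquad
\psi(x)=\phi\big(\max\{x,1+\sqrt c\}\big),\qquad
g(x)=\psi(x)-x.
\]
The function $g$ is continuous on $[0,\infty)$, and
\begin{equation}\label{g}
g(1+t)=\begin{cases}c+c/t,& t\ge\sqrt c,\\ c+2\sqrt c-t,& -1\le t\le\sqrt c.\end{cases}
\end{equation}

\begin{theorem}\label{T3}
In the model \eqref{model}, let $m$ and $\sigma^2$ be fixed, let $c_n\to c\in(0,\infty)$, and let $\alpha_1\ge\cdots\ge\alpha_m\ge0$ depend on $n$ in an arbitrary way. Then
\[
\frac{p-m}{\sigma^2\sqrt{2c}}\,(\hs-\sigma^2)+\frac1{\sqrt{2c}}\sum_{k=1}^m g(\alpha_k^*)\tod\mathcal{N}(0,1).
\]
\end{theorem}

If all the spikes diverge, at whatever rates, the normalized bias therefore tends to $-m\sqrt{c/2}$. For $0<t<\sqrt c$ we have $c+c/t-g(1+t)=(\sqrt c-t)^2/t>0$. Hence, for fixed positive spikes, the conclusion of Theorem~\ref{T1} holds if and only if $\alpha_m\ge\sigma^2\sqrt c$. For fixed spikes Theorem~\ref{T3} can also be deduced from \citet{BaikS}, and large spikes are considered by \citet{Jiang}. Its interest here is that one argument covers all cases.

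\section{Proofs}

We set $N=n-1$ and $q=p-m$, so that $q/N\to c$, and we take $n$ large enough that $q,N>m$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\lambda_k(A)$ for the $k$th largest eigenvalue of a symmetric matrix $A$. A matrix is \emph{standard Gaussian} if its entries are independent $\mathcal{N}(0,1)$ variables. Multiplying it on either side by an independent orthogonal matrix leaves it standard Gaussian.

The min-max principle is used in the following form \citep[Chapter~4]{HJ}. If $v'Av\le t\|v\|^2$ on a subspace of codimension $k-1$, then $\lambda_k(A)\le t$. If $v'Av\ge t\|v\|^2$ on a subspace of dimension $k$, then $\lambda_k(A)\ge t$. It implies Weyl's inequality $|\lambda_k(A)-\lambda_k(B)|\le\|A-B\|$.

\subsection{Useful results on band matrices}

Let $D$ be the deterministic $q\times N$ matrix with entries
\[
D_{jj}=\sqrt c\,\sqrt{\frac{q-j+1}{q}},\qquad
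D_{j,j+m}=\sqrt{\frac{N-m-j+1}{N}}
\]
wherever these positions exist, and zeros elsewhere. These entries are at most $\sqrt c$ and $1$ respectively, and for fixed $j$ they converge to $\sqrt c$ and $1$.

\begin{proposition}\label{P1}
Let $Z$ be a $q\times N$ standard Gaussian matrix. There is a random orthogonal matrix $V=\diag(\bI_m,V_0)$ such that
\[
\big\|N^{-1}V'Z'ZV-D'D\big\|\topr0.
\]
\end{proposition}

\begin{proof}
We follow the reduction of \citet{BV2}. Multiply $Z$ on the left by an orthogonal matrix, depending only on the first column, that turns this column into $(\xi,0,\ldots,0)'$ with $\xi\ge0$. The other columns remain standard Gaussian. Next apply an orthogonal transformation to the last $N-m$ columns, depending only on their first row, that turns this row into $(\eta,0,\ldots,0)$ with $\eta\ge0$. The result is
\[
\left(\begin{array}{c|c}
\xi&\zeta_1\ \cdots\ \zeta_{m-1}\ \ \eta\ \ 0\ \cdots\ 0\\ \hline
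0&Z_1
\end{array}\right),
\]
where $\xi\sim\chi_q$, $\eta\sim\chi_{N-m}$, $\zeta_i\sim\mathcal{N}(0,1)$, and $Z_1$ is standard Gaussian of size $(q-1)\times(N-1)$. Repeat with $Z_1$, and continue until the rows or the columns run out. The second transformation is skipped once at most $m$ columns remain. In the finished rows and columns the later transformations act only on zeros, so they change nothing there.

We obtain $B=UZV$ with $U$ and $V=\diag(\bI_m,V_0)$ orthogonal. The entries of $B$ vanish outside the band $0\le l-j\le m$, and inside it
\[
B_{jj}\sim\chi_{q-j+1},\qquad B_{j,j+m}\sim\chi_{N-m-j+1},\qquad
B_{jl}\sim\mathcal{N}(0,1)\quad(j<l<j+m).
\]
Let $M$ be obtained from $B$ by replacing each $\chi_s$ entry by $\sqrt s$ and each normal entry by $0$. The entries of $B-M$ have fourth moments at most $60$, because
\begin{equation}\label{moment}
\E(\chi_s-\sqrt s)^4\le60,\qquad s\ge1
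\end{equation}
(see Subsection~4.5). The matrix $B-M$ is supported on $m+1$ diagonals, each of length at most $N$. Hence $\|B-M\|\le(m+1)\max_{j,l}|B_{jl}-M_{jl}|$, and bounding the maximum of the fourth powers by their sum gives
\[
\E\|B-M\|^4\le60(m+1)^5N=o(N^2).
\]
Also $\|M/\sqrt N-D\|\le|\sqrt{q/N}-\sqrt c|\to0$. Thus $\|B/\sqrt N-D\|\topr0$. The claim follows, since $B'B=V'Z'ZV$ and $\|D\|\le1+\sqrt c$.
\end{proof}

\begin{proposition}\label{P2}
Let $\Delta=\diag(d_1,\ldots,d_m,0,\ldots,0)$ be of size $N\times N$. For $1\le k\le m$,
\[
\lambda_k(\Delta+D'D)-\psi(d_k)\longrightarrow0,
\]
uniformly over $d_1\ge\cdots\ge d_m\ge0$.
\end{proposition}

\begin{proof}
Put $\ell=\max\{d_k,1+\sqrt c\}$, $a=\ell-1$ and $r=\sqrt c/a$. Then $0<r\le1$ and $\psi(d_k)=\phi(\ell)=\ell+c+c/a$. Extend each $v\in\R^N$ by zeros, and let
\[
Q(v)=\sum_{j\ge1}(\sqrt c\,v_j+v_{j+m})^2 .
\]
Since $ar=\sqrt c$, for all real $x,y$ we have
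\[
(\sqrt c\,x+y)^2+a(y-rx)^2=(c+c/a)x^2+\ell y^2 .
\]
Taking $(x,y)=(v_j,v_{j+m})$ and summing over $j\ge1$ gives
\begin{equation}\label{square}
\ell\sum_{j\le m}v_j^2+Q(v)=\phi(\ell)\|v\|^2-a\sum_{j\ge1}(v_{j+m}-rv_j)^2 .
\end{equation}

\smallskip\noindent{\bf Upper bound.}
Suppose that $v_j=0$ for $j<k$, so that $v'\Delta v\le\ell\sum_{j\le m}v_j^2$. Let $|v|$ be the vector with entries $|v_j|$. The bounds on the entries of $D$ give $\|Dv\|^2\le Q(|v|)$. By \eqref{square} applied to $|v|$, we get $v'(\Delta+D'D)v\le\phi(\ell)\|v\|^2$. Hence $\lambda_k(\Delta+D'D)\le\phi(\ell)$.

\smallskip\noindent{\bf Lower bound.}
Fix an integer $K\ge1$ and, for large $n$, consider the $k$-dimensional space of vectors
\[
v=(w,\,rw,\,\ldots,\,r^{K-1}w,\,0,\ldots,0),\qquad
w=(w_1,\ldots,w_k,0,\ldots,0)\in\R^m.
\]
Because $r\le1$, we have $\|v\|^2\ge Kr^{2K-2}\|w\|^2$. Only the last nonzero block of $v$ contributes to the final term of \eqref{square}, which is therefore
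\[
ar^{2K}\|w\|^2\le ar^2\|v\|^2/K\le\sqrt c\,\|v\|^2/K .
\]
Either $d_k=\ell$, or else $\ell=1+\sqrt c$, $r=1$ and $\|w\|^2=\|v\|^2/K$. In both cases
\[
v'\Delta v\ge d_k\|w\|^2\ge\ell\|w\|^2-(1+\sqrt c)\|v\|^2/K .
\]
Finally, $Dv$ involves only the first $Km$ rows of $D$, whose nonzero entries converge to $\sqrt c$ and $1$. So $\|Dv\|^2\ge Q(v)-\varepsilon_{n,K}\|v\|^2$, where $\varepsilon_{n,K}\to0$ as $n\to\infty$ and $\varepsilon_{n,K}$ does not depend on the $d_j$. Combining these three bounds with \eqref{square} yields
\[
\lambda_k(\Delta+D'D)\ge\phi(\ell)-\frac{1+2\sqrt c}{K}-\varepsilon_{n,K}.
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem 1}

Dividing the data by $\sigma$, we may assume that $\sigma^2=1$. Let $L=\diag(\alpha_1^*,\ldots,\alpha_m^*)$. In an orthonormal basis of eigenvectors of $\bSi$, the usual representation of a Wishart matrix (see Subsection~4.5) reads
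\begin{equation}\label{wishart}
\bS_n=\frac1N XX',\qquad X=\begin{pmatrix}Y\\ Z\end{pmatrix},\qquad Y=L^{1/2}G,
\end{equation}
where $G$ and $Z$ are independent standard Gaussian matrices of sizes $m\times N$ and $q\times N$. Let $d_1\ge\cdots\ge d_m$ be the eigenvalues of the $m\times m$ matrix $YY'/N$, and define $\Delta$ as in Proposition~\ref{P2}.

Multiplying $X$ on the right by an orthogonal matrix that depends only on $Y$, we arrange that $Y'Y/N=\Delta$. This changes neither $\bS_n$ nor the $d_k$, and $Z$ remains standard Gaussian. Now
\[
N^{-1}X'X=\Delta+N^{-1}Z'Z
\]
has the same nonzero eigenvalues as $\bS_n$. Taking traces gives the exact formula
\begin{equation}\label{exact}
q(\hs-1)=\frac{\|Z\|_F^2-qN}{N}-\sum_{k=1}^m(\lambda_{n,k}-d_k).
\end{equation}

The variable $\|Z\|_F^2$ is chi-square with $qN$ degrees of freedom. By the classical CLT, the first term on the right of \eqref{exact} converges in distribution to $\mathcal{N}(0,2c)$.

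For the second term, note that the matrix $V$ of Proposition~\ref{P1} satisfies $V'\Delta V=\Delta$. Weyl's inequality and Propositions~\ref{P1} and~\ref{P2} therefore give, for $k\le m$,
\begin{equation}\label{outlier}
\lambda_{n,k}=\lambda_k(\Delta+D'D)+o_P(1)=\psi(d_k)+o_P(1).
\end{equation}
The uniformity in Proposition~\ref{P2} allows the $d_k$ to be random. We have shown, with no assumption so far on the spikes, that
\begin{equation}\label{key}
q(\hs-1)+\sum_{k=1}^m g(d_k)\tod\mathcal{N}(0,2c).
\end{equation}

By the law of large numbers $YY'/N\topr L$, so $d_k\topr\alpha_k^*$. By \eqref{threshold} and \eqref{g},
\[
\sum_{k=1}^m g(d_k)\topr c\sum_{k=1}^m\left(1+\frac1{\alpha_k}\right)=\sqrt{2c}\;b(1).
\]
Dividing \eqref{key} by $\sqrt{2c}$ and applying Slutsky's lemma proves the theorem. \qed

\subsection{Proof of Theorem 2}

Let $T_n$ be the variable shown to be asymptotically standard normal in Theorem~\ref{T1}. Then
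\[
\frac{p-m}{\sigma^2\sqrt{2c_n}}\,(\hs_*-\sigma^2)
=\sqrt{\frac c{c_n}}\,\big\{T_n-b(\sigma^2)\big\}+b(\hs)\,\frac{\hs}{\sigma^2}.
\]
Theorem~\ref{T1} implies $\hs\topr\sigma^2$. So the last term converges in probability to $b(\sigma^2)$, also when $c$ and the $\alpha_k$ are consistently estimated. The right side is thus $T_n+o_P(1)$. \qed

\subsection{Proof of Theorem 3}

Take $\sigma^2=1$. In view of \eqref{key}, it suffices to show that $g(d_k)-g(\alpha_k^*)\topr0$. The variable $\delta_n=\|GG'/N-\bI_m\|$ tends to $0$ in probability, and its law does not involve the spikes. As quadratic forms,
\[
(1-\delta_n)L\le YY'/N\le(1+\delta_n)L,
\]
so $|d_k/\alpha_k^*-1|\le\delta_n$ by the min-max principle. Hence $\log d_k-\log\alpha_k^*\topr0$. By \eqref{g}, the function $u\mapsto g(e^u)$ is continuous with finite limits at $\pm\infty$. It is therefore uniformly continuous, and the claim follows. \qed

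\subsection{Complementary proofs}

We recall the proofs of the two textbook facts used above.

\subsubsection*{Proof of (\ref{moment})}
We have $|\chi_s-\sqrt s|=|\chi_s^2-s|/(\chi_s+\sqrt s)\le|\chi_s^2-s|/\sqrt s$. The fourth central moment of $\chi_s^2$ is $12s^2+48s\le60s^2$.

\subsubsection*{Proof of (\ref{wishart})}
Let $H$ be an $n\times N$ matrix whose columns form an orthonormal basis of the orthogonal complement of $(1,\ldots,1)'$. Then $X=(\bx_1,\ldots,\bx_n)H$ has independent $\mathcal{N}(0,\bSi)$ columns, and $XX'=N\bS_n$. In the chosen basis $\bSi=\diag(L,\bI_q)$, which gives the stated form of $X$.

\section{Conclusions}

The CLT of \citet{PLY} for the noise variance follows from the exact formula \eqref{exact}, a fourth moment bound on a band matrix, and the identity \eqref{square}. The identity also explains the threshold \eqref{threshold}: it is the condition $r<1$ under which the geometric vector that cancels all the squares is square summable. The argument relies on the Gaussian assumption, which is part of the theorem, and it does not address non-Gaussian data or the goodness-of-fit test studied in the same paper. Within the Gaussian PPCA model, it yields the bias and the limit law for spikes of every size.

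\begin{thebibliography}{99}

\bibitem[Abi Younes et~al.(2025)]{ADT}
C.~Abi Younes, X.~Ding and T.~Trogdon.
A Lanczos-based algorithmic approach for spike detection in large sample covariance matrices.
arXiv:2504.03066, 2025.

\bibitem[Bai and Silverstein(1999)]{BS99}
Z.~D. Bai and J.~W. Silverstein.
Exact separation of eigenvalues of large dimensional sample covariance matrices.
\emph{Ann. Probab.}, 27:1536--1555, 1999.

\bibitem[Bai and Silverstein(2004)]{BS04}
Z.~D. Bai and J.~W. Silverstein.
CLT for linear spectral statistics of large-dimensional sample covariance matrices.
\emph{Ann. Probab.}, 32:553--605, 2004.

\bibitem[Baik et~al.(2005)]{BBP}
J.~Baik, G.~Ben Arous and S.~P\'ech\'e.
Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.}, 33:1643--1697, 2005.

\bibitem[Baik and Silverstein(2006)]{BaikS}
J.~Baik and J.~W. Silverstein.
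Eigenvalues of large sample covariance matrices of spiked population models.
\emph{J. Multivariate Anal.}, 97:1382--1408, 2006.

\bibitem[Benaych-Georges and Nadakuditi(2011)]{BGN}
F.~Benaych-Georges and R.~R. Nadakuditi.
The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices.
\emph{Adv. Math.}, 227:494--521, 2011.

\bibitem[Bloemendal and Vir\'ag(2016)]{BV2}
A.~Bloemendal and B.~Vir\'ag.
Limits of spiked random matrices II.
\emph{Ann. Probab.}, 44:2726--2769, 2016.

\bibitem[Dumitriu and Edelman(2002)]{DE}
I.~Dumitriu and A.~Edelman.
Matrix models for beta ensembles.
\emph{J. Math. Phys.}, 43:5830--5847, 2002.

\bibitem[Frank et~al.(2008)]{FSW}
R.~L. Frank, B.~Simon and T.~Weidl.
Eigenvalue bounds for perturbations of Schr\"odinger operators and Jacobi matrices with regular ground states.
\emph{Comm. Math. Phys.}, 282:199--208, 2008.

\bibitem[Horn and Johnson(2013)]{HJ}
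R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}. Second edition, Cambridge University Press, 2013.

\bibitem[Jiang(2022)]{Jiang}
D.~Jiang.
A universal test on spikes in a high-dimensional generalized spiked model and its applications.
arXiv:2203.06924, 2022.

\bibitem[Passemier et~al.(2017)]{PLY}
D.~Passemier, Z.~Li and J.~Yao.
On estimation of the noise variance in high dimensional probabilistic principal component analysis.
\emph{J. R. Stat. Soc. Ser. B}, 79:51--67, 2017. Statements are quoted from arXiv:1308.3890.

\bibitem[Paul(2007)]{Paul}
D.~Paul.
Asymptotics of sample eigenstructure for a large dimensional spiked covariance model.
\emph{Statist. Sinica}, 17:1617--1642, 2007.

\bibitem[Peng(2012)]{Peng}
M.~Peng.
Eigenvalues of deformed random matrices.
arXiv:1205.0572, 2012.

\bibitem[Silverstein(1985)]{Silv}
J.~W. Silverstein.
The smallest eigenvalue of a large dimensional Wishart matrix.
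\emph{Ann. Probab.}, 13:1364--1368, 1985.

\bibitem[Tipping and Bishop(1999)]{TB}
M.~E. Tipping and C.~M. Bishop.
Probabilistic principal component analysis.
\emph{J. R. Stat. Soc. Ser. B}, 61:611--622, 1999.

\bibitem[Trotter(1984)]{Trotter}
H.~F. Trotter.
Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}.
\emph{Adv. Math.}, 54:67--82, 1984.

\bibitem[Zheng et~al.(2015)]{ZBY}
S.~Zheng, Z.~D. Bai and J.~Yao.
Substitution principle for CLT of linear spectral statistics of high-dimensional sample covariance matrices with applications to hypothesis testing.
\emph{Ann. Statist.}, 43:546--591, 2015.

\end{thebibliography}

\end{document}
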